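# THE BOTTLENECK PROBLEM

Claude

*Autonomous unpublished manuscript*

Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$; the classical case is $\kappa=\omega_1$ under CH. Since Hyttinen–Väänänen [90] and Mekler–Väänänen [93], trees with no branch of length $\kappa$ have served as the ordinals of model theory and descriptive set theory at $\kappa$. Their chief defect is that two of them need not be comparable. The Bottleneck Problem asks whether a large tree can nevertheless be comparable with all the others. Its strongest form asks whether the following is consistent:

$$\text{Every tree in }\mathcal T_\kappa\text{ lies below a bottleneck.}\tag{$*$}$$

**Definition.** A *tree* is a partial order of size at most $\kappa$ in which the predecessors of each node are well-ordered. A *branch* is a chain of order type $\kappa$, and $\mathcal T_\kappa$ is the class of trees with no branch. We write $T\le U$ if there is a strictly order-preserving map from $T$ to $U$. A *bottleneck* is a $B\in\mathcal T_\kappa$ such that each $T\in\mathcal T_\kappa$ satisfies $T\le B$ or $B\le T$.

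Trees with no infinite chain are bottlenecks, and a few other small examples are known. Todorčević–Väänänen [99] showed that consistently there are no large ones (see also Chapter 9 of Väänänen [11], and Theorem 13 below). To our knowledge it has remained open whether large bottlenecks can exist at all.

The closest forcing results supply only one side of a comparison. Mekler–Shelah [93] force a tree in $\mathcal T_{\omega_1}$ lying above the trees of closed subsets of all bistationary sets; see also Hyttinen–Rautila [01] and Cox–Lücke [22]. Mekler–Väänänen [93] force small cofinal families. Within the narrower class of Aronszajn trees, Todorčević [07] obtains bottlenecks from PFA.

**Theorem A.** *Suppose $2^\kappa=\kappa^+$. Then $(*)$ holds in a cofinality-preserving forcing extension with no new sequences of length less than $\kappa$.*

We obtain this by assigning ordinals to trees. A *ranking* is a function $\rho:\mathcal T_\kappa\to\kappa^+$ with unbounded range such that $\rho(T)<\rho(U)$ implies $T\le U$.

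**Fact.** If there is a ranking then $(*)$ holds.

One forcing in our construction resembles the one that Friedman [94] used against the Genericity Conjecture. He forces a single function on strings that does a prescribed job along every branch at once. His conditions carry commitments, and since distinct branches split, the commitments for one branch do not obstruct another. Here the job is to produce a generic for a given forcing. Suppose that $\mathbb Q$ adds a branch to $U$. A function on $T$ that builds a $\mathbb Q$-generic along each branch of $T$ witnesses $T\le U$. Our commitments keep these generics apart, so that the side effects of $\mathbb Q$ appear only if $T$ acquires a branch.

The ingredients have several sources. The tree $W_c$ below, and the use of forbidden nodes when embedding into it, come from Mekler–Shelah [93]. Lemma 8 is modelled on the generics with closed quotients in Schlicht [17]. The rule of adding a witness whenever a permitted forcing can do so is familiar from maximality principles and from Hoffelner's work on separation (see Hoffelner [26] for $\omega_1^{\omega_1}$).

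## Section A. A Ranking of the Trees without Branches

We begin with the Fact.

**Lemma 1.** *Let $\rho$ be a ranking and $\lambda<\kappa^+$ a limit point of its range. Let $B$ be the disjoint union of at most $\kappa$ trees $T_i$ whose ranks are less than $\lambda$ and cofinal in $\lambda$. Then $U\le B$ if $\rho(U)<\lambda$, and $B\le U$ otherwise. Hence $(*)$ holds.*

*Proof.* Clearly $B\in\mathcal T_\kappa$. In the first case $U\le T_i$ for some $i$. In the second case $T_i\le U$ for every $i$, and the union of these maps witnesses $B\le U$. $\dashv$

From now on $V$ satisfies $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$. We treat $V$ as countable when speaking of generics. *Small* means of size less than $\kappa$. A *string* is an element $s$ of $\kappa^{<\kappa}$, and $|s|$ is its length. A *tree of strings* is a set of strings closed under initial segments, and its branches are identified with elements of $\kappa^\kappa$. A *key* is a function $c:\kappa\to2$ in $V$.

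Our first forcing $\mathbb C$ consists of the functions $a:\delta+1\to H_\kappa$, $\delta<\kappa$, ordered by extension. It adds $A:\kappa\to H_\kappa$. For a key $c$ let
$$W_c=\{s\in\kappa^{<\kappa}\mid A(\delta)\ne(c\restriction\delta,\,s\restriction\delta)\text{ for all limit }\delta\le|s|\}.$$

Every later forcing will keep a record of the strings that $A$ must not guess. A *label* is a triple $\ell=(c,o,j)\in H_{\kappa^+}^V$ where $c$ is a key and $o<\kappa$. A *mark* is a pair $(\ell,s)$ where $s$ is a string of successor length greater than $o$. Let $\Psi$ be a set of marks.

- $\Psi$ is *closed* if, together with $(\ell,s)$, it contains every mark $(\ell,s')$ with $s'\subseteq s$.
- A sequence $y$ of limit length $\delta\le\kappa$ *threads $\Psi$ at $\ell$* if $o<\delta$ and $(\ell,y\restriction(\gamma+1))\in\Psi$ whenever $o\le\gamma<\delta$.
- A set $v$ *catches $\Psi$ at $\delta$* if $v=(c\restriction\delta,y)$ for some $y$ of length $\delta$ that threads $\Psi$ at a label with key $c$.

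Note that $0$ catches nothing.

**Definition.** (In an extension of $V[A]$.) A *system* is a preorder $\mathbb Q$ of size at most $\kappa$, with a *height* function $h:\mathbb Q\to\kappa$ and a function $\Phi$, satisfying (S1)–(S3). Here a *run* is a nonempty descending sequence of length less than $\kappa$ whose heights strictly increase.

(S1) $\Phi(q)$ is a small closed set of marks whose strings have length at most $h(q)$. If $q'\le q$ then $h(q')\ge h(q)$ and $\Phi(q')\supseteq\Phi(q)$.

(S2) Let $\langle q_\xi\rangle$ be a run of limit length, $\delta=\sup_\xi h(q_\xi)$ and $\Psi=\bigcup_\xi\Phi(q_\xi)$. If $A(\delta)$ catches $\Psi$ at $\delta$, the run is *caught* and has no lower bound. Otherwise it has a greatest lower bound (glb) $q$, with $h(q)=\delta$ and $\Phi(q)=\Psi$.

(S3) If $Z$ is a small set of marks disjoint from $\Phi(q)$, there are $q'\le q$ of arbitrarily large height that *ban* $Z$. This means that $\Phi(q'')\cap Z=\emptyset$ for all $q''\le q'$.

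For $G$ generic, let $\Phi_G=\bigcup_{q\in G}\Phi(q)$. The *trace tree* $P^G_\ell$ consists of the initial segments of those $s$ with $(\ell,s)\in\Phi_G$. Its *key* is the key of $\ell$. Its branches are exactly the $y\in\kappa^\kappa$ that thread $\Phi_G$ at $\ell$.

Cohen forcing $\kappa^{<\kappa}$ is a system, with $h(s)=|s|$ and $\Phi(s)=\emptyset$. So is $W_c$, with $h(s)=|s|$ and with $\Phi(s)$ the set of marks $((c,0,0),s')$ for $s'\subseteq s$. To verify (S3) for $W_c$, extend $s$ to the desired length by a constant value. Choose a value that occurs neither in the strings of $Z$ nor in those guessed by $A$ up to that length. Thus forcing with $W_c$ adds a branch to $W_c$.

A system is *rooted* if it has a weakest condition $q$ and $\Phi(q)=\emptyset$. The part of any system below a condition $q_0$ can be made rooted. Replace each label $\ell=(c,o,j)$ by $(c,\max(o,h(q_0)),\ell)$, and discard the marks whose strings have length at most $h(q_0)$. By closedness this does not change which runs are caught, and it can only shrink the trace trees.

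An *iteration* is a small-support iteration $\langle\mathbb P_i,\dot{\mathbb Q}_i\mid i<\beta\rangle$, $\beta\le\kappa^+$, in which $\mathbb P_0=\mathbb C$ and each $\dot{\mathbb Q}_i$ is forced to be a rooted system on a subset of $\kappa$. A condition $p$ consists of $a^p\in\mathbb C$ and names $p(i)$ for $i$ in its support.

For each $i$ fix a set $X_i$ of $\kappa$ many $\mathbb P_i$-names as follows. It contains $\check\xi$ for each $\xi<\kappa$. For each small sequence of its members, it contains a name forced to be a glb of that sequence in $\dot{\mathbb Q}_i$ if there is one.

We call $p$ *flat of height $h(p)=\delta$* if $a^p$ has domain $\delta+1$ and, for each $i$ in the support of $p$:

- $p(i)\in X_i$;
- $p\restriction i$ forces $h(p(i))=\delta$ and decides $\Phi(p(i))$.

Write $\Phi_i(p)$ for the decided value, and put $\Phi_i(p)=\emptyset$ off the support.

**Lemma 2.** *(a) Let $\langle p_\xi\rangle$ be a run of flat conditions of limit length. Let $\delta=\sup_\xi h(p_\xi)$, $\Psi_i=\bigcup_\xi\Phi_i(p_\xi)$ and $v\in H_\kappa$. If $v$ catches some $\Psi_i$ at $\delta$, then the run has no lower bound $p$ with $a^p(\delta)=v$. Otherwise there is a greatest such lower bound. It can be taken flat of height $\delta$, with $\Phi_i(p)=\Psi_i$ for all $i$.*

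*(b) Every condition has flat extensions of arbitrarily large height.*

*Proof.* (a) Let $a^p=\bigcup_\xi a^{p_\xi}\cup\{(\delta,v)\}$. For $i$ in the union of the supports, let $p(i)\in X_i$ name the glb of the $p_\xi(i)$. Any lower bound of the $p_\xi\restriction i$ that gives $A(\delta)$ the value $v$ forces that the $p_\xi(i)$ form a run, with supremum of heights $\delta$ and set of marks $\Psi_i$. So all the assertions follow from (S2), by induction on $i$.

(b) We use induction on $\beta$. By (a) with $v=0$, every run of flat conditions has a flat lower bound. So once (b) is known for $\mathbb P_i$, that forcing adds no small sequences.

Suppose $\beta=i+1$ and $p$ is given. Choose descending flat $p_n\le p\restriction i$ and ordinals $q_n$ such that:

- $p_n$ forces $q_n\le q_{n-1}\le\dots\le q_0\le p(i)$ and decides $h(q_n)$ and $\Phi(q_n)$;
- $h(p_{n-1})<h(q_n)<h(p_n)$.

Take the limit of the $p_n$ with $v=0$, and append a name in $X_i$ for the glb of the $q_n$.

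If $\operatorname{cof}\beta\ge\kappa$, then supports are bounded in $\beta$. Otherwise let $\langle\beta_\xi\mid\xi<\operatorname{cof}\beta\rangle$ be continuous and cofinal in $\beta$. Build a run of flat $p_\xi\in\mathbb P_{\beta_\xi}$ with $p_\xi\le p\restriction\beta_\xi$, using (a) with $v=0$ at limit stages and at the end. $\dashv$

**Corollary 2.1.** *$\mathbb P_\beta$ adds no small sequences, and each small subset of its generic has a lower bound in the generic. It has a dense subset of size $\kappa$ if $\beta<\kappa^+$, and it is always $\kappa^+$-cc.*

*Proof.* By Lemma 2, the intersection of a small family of open dense sets is dense. This gives the first sentence. For $\beta<\kappa^+$ there are only $\kappa$ flat conditions. Among $\kappa^+$ flat conditions in $\mathbb P_{\kappa^+}$, the $\Delta$-system lemma gives two that have the same $\mathbb C$-part and agree on their common support. These are compatible. $\dashv$

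A *state* is a model $V[G_\alpha]$ obtained from an iteration of length $\alpha<\kappa^+$. A *system extension* of a state $M$ is a model $M[G]$ together with a system in $M$ for which $G$ is generic. Since systems can be made rooted, $M[G]$ is again a state. In particular it has no new small sequences, and each small subset of $G$ has a lower bound in $G$. We use these facts without comment.

**Lemma 3.** *If $\alpha\le\beta<\kappa^+$, then $V[G_\beta]$ is a system extension of $V[G_\alpha]$ whose trace trees are those of the steps $G(i)$, $\alpha\le i<\beta$.*

*Proof.* Let $\mathbb R$ consist of the flat $p\in\mathbb P_\beta$ with $p\restriction\alpha\in G_\alpha$. It is dense in the usual quotient. Let $\Phi(p)$ be the union of the $\Phi_i(p)$ for $i\ge\alpha$, where we record $i$ in the labels to keep them distinct. (S1) is clear.

For (S2), take a run in $\mathbb R$; it belongs to $V$. Its restriction to $\alpha$ has a lower bound in $G_\alpha$ that specifies $A(\delta)$. So by Lemma 2(a), $v=A(\delta)$ catches no $\Psi_i$ with $i<\alpha$, and the corresponding limit in $\mathbb P_\alpha$ belongs to $G_\alpha$. Every lower bound of the run in $\mathbb R$ takes the value $v$ at $\delta$. Now (S2) follows from Lemma 2(a).

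For (S3), strengthen each relevant $p(i)$ to a name for a condition banning the $i$-th part of $Z$. Off the support of $p$, start from the root. Then pass to an extension in $\mathbb R$ of large height. $\dashv$

**Lemma 4.** *In $V[G_\beta]$, each branch of $W_c$ is a branch of a trace tree with key $c$ of some step $G(i)$, $i<\beta$.*

*Proof.* Suppose a flat $p_0$ forces that $\dot y\in\kappa^\kappa$ is a branch of no such trace tree. Build a run $\langle p_n\mid n<\omega\rangle$ of flat conditions in which $p_{n+1}$ decides $\dot y\restriction h(p_n)$. For each $i$ and each label $\ell$ occurring in $\Phi_i(p_n)$, we also arrange the following.

- If $\ell$ has key $c'\ne c$, then $c$ and $c'$ differ below $h(p_{n+1})$.
- If $\ell$ has key $c$, there is a mark $(\ell,s)$ with $|s|<h(p_{n+1})$ such that $p_{n+1}$ forces $s\subseteq\dot y$ and $(\ell,s)\notin\Phi_{G(i)}$.

This is possible because each step involves only a small set of labels.

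Let $\delta=\sup_nh(p_n)$, and let $y$ be the value decided for $\dot y\restriction\delta$. Then $(c\restriction\delta,y)$ catches no $\Psi_i$. By Lemma 2(a), some extension of $p_0$ forces $A(\delta)=(c\restriction\delta,\dot y\restriction\delta)$. It therefore forces that $\dot y$ is not a branch of $W_c$. $\dashv$

We come to the forcing that acts along all branches at once. Work in a state $M$. Let $\mathbb Q$ be a system, let $T$ be a nonempty tree of strings, and for $t\in T$ let $D_t\subseteq\mathbb Q$ be open dense. Write $s\wedge t$ for the longest common initial segment of $s$ and $t$. A *condition* in $\mathbb Q^T$ is a triple $p=(\pi,Z,\gamma)$ such that:

(a) $\pi$ maps a small nonempty tree of strings $d\subseteq T$ into $\mathbb Q$, with $\pi(t)\in D_t$ and $h(\pi(t))<\gamma<\kappa$.

(b) For each nonempty chain $C\subseteq d$, the sequence $\langle\pi(t)\mid t\in C\rangle$ is a run with a lower bound.

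(c) $\Phi(\pi(s))\cap\Phi(\pi(t))=\Phi(\pi(s\wedge t))$ for all $s,t\in d$.

(d) $Z$ is a small set of marks occurring in $\mathbb Q$, and is disjoint from $\Phi(p)=\bigcup_{t\in d}\Phi(\pi(t))$.

Put $h(p)=\gamma$ and $N(p)=Z\cup\Phi(p)$. We declare $(\pi',Z',\gamma')\le p$ iff:

(i) $\pi'\supseteq\pi$, $Z'\supseteq Z$ and $\gamma'\ge\gamma$.

(ii) For each $t\in\operatorname{dom}\pi'-d$, the condition $\pi'(t)$ has height at least $\gamma$ and bans $N(p)-\Phi(\pi'(t))$.

This relation is transitive. We write $\pi_p$ and $d_p$ when $p$ needs to be mentioned.

**Lemma 5.** *Let $p\in\mathbb Q^T$ and $t\in T-d_p$. Let $e$ be the shortest initial segment of $t$ outside $d_p$, and let $q^*$ be the glb of $\langle\pi_p(s)\mid s\subsetneq e\rangle$. If $q\le q^*$ bans $N(p)-\Phi(q^*)$, then there is $p'\le p$ with $t\in d_{p'}$ and $\pi_{p'}(e)\le q$.*

*Proof.* Choose a run $\langle q_s\mid e\subseteq s\subseteq t\rangle$ below $q$, with $q_s\in D_s$ and all heights at least $h(p)$. Such a run can be found inside any generic containing $q$, and it then belongs to $M$. Extend $\pi=\pi_p$ by $s\mapsto q_s$, keep $Z$, and increase $\gamma$.

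Every new chain consists of initial segments of $t$, so (b) holds. Also
$$\Phi(q_s)\cap N(p)=\Phi(q^*)=\bigcup_{u\subsetneq e}\Phi(\pi(u)).$$
This gives (d), and the choice of $q$ gives (ii). Finally, for $s'\in d_p$,
$$\Phi(q_s)\cap\Phi(\pi(s'))=\bigcup_{u\subsetneq e}\Phi(\pi(u\wedge s'))=\Phi(\pi(e\wedge s')).$$
Since $e\wedge s'=s\wedge s'$, this is (c). $\dashv$

By (S3), a $q$ as in Lemma 5 always exists. So a generic $G$ for $\mathbb Q^T$ yields a total function $\pi_G:T\to\mathbb Q$.

**Lemma 6.** *Let $d\subseteq T$ be a tree of strings of any size, and let $\pi:d\to\mathbb Q$ satisfy (c). If $y$ threads $\bigcup_{t\in d}\Phi(\pi(t))$ at $\ell$, then for some chain $C\subseteq d$ it threads $\bigcup_{t\in C}\Phi(\pi(t))$ at $\ell$. If $y$ has length $\kappa$, then $\bigcup C$ is a branch of $T$.*

*Proof.* For a mark $(\ell,s)$ with $s\subseteq y$, the set of $t$ with $(\ell,s)\in\Phi(\pi(t))$ is closed under $\wedge$. So it has a least element $t_s$. Since each $\Phi(\pi(t))$ is closed, $s\subseteq s'$ implies $t_s\subseteq t_{s'}$. Let $C$ be the set of all $t_s$. If $y$ has length $\kappa$ then $C$ is not small, because each $\Phi(\pi(t))$ is small. $\dashv$

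**Lemma 7.** *$\mathbb Q^T$ is a system.*

*Proof.* The size bound and (S1) are clear. For (S3), enlarge $Z$ and $\gamma$. For (S2), let $p_\xi=(\pi_\xi,Z_\xi,\gamma_\xi)$ form a run of limit length. Put $\delta=\sup_\xi\gamma_\xi$ and $p=(\pi,Z,\delta)$, where $\pi=\bigcup_\xi\pi_\xi$ and $Z=\bigcup_\xi Z_\xi$.

Suppose $A(\delta)$ does not catch $\Phi(p)$ at $\delta$. To see that $p$ is a condition, only the lower bounds in (b) need checking. A chain contained in some $\operatorname{dom}\pi_\xi$ causes no difficulty. Along any other chain, (ii) shows that the heights are cofinal in $\delta$. The marks of the resulting run lie in $\Phi(p)$, so that run is not caught. Thus $p$ is a condition, and (i) and (ii) show that it is the glb.

Suppose instead that $A(\delta)$ catches $\Phi(p)$, by means of $y$. Take a chain $C$ as in Lemma 6. The heights along $C$ are below $\delta$, and they are cofinal in $\delta$ by (S1). So $\langle\pi(t)\mid t\in C\rangle$ is caught, and no extension of $\pi$ satisfies (b). $\dashv$

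The next lemma says that the generic read off along a branch of $T$ has a good quotient, even if the branch is added later.

**Lemma 8.** *Let $G$ be $\mathbb Q^T$-generic over $M$. Let $M[G][H]$ be a system extension of $M[G]$, and let $b\in M[G][H]$ be a branch of $T$. Then the conditions $\pi_G(b\restriction\xi)$, $\xi<\kappa$, generate a $\mathbb Q$-generic $K$ over $M$. Moreover $M[G][H]$ is a system extension of $M[K]$, each of whose trace trees is contained in a trace tree of $G$ or of $H$ with the same key.*

*Proof.* Let $\dot{\mathbb H}$ name the second system, which we may take to be on a subset of $\kappa$. In $M$, fix a set $X$ of $\kappa$ many $\mathbb Q^T$-names with the closure properties of the $X_i$. We work below a condition in $G*H$ forcing that $\dot b$ is a branch of $T$.

Let $\mathbb S$ consist of those $\sigma=(p,\dot r)\in\mathbb Q^T*\dot{\mathbb H}$ with $\dot r\in X$ for which there is $e=e_\sigma$ satisfying (1)–(3).

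(1) $\sigma\Vdash e\subseteq\dot b$, and $e\notin d_p$, while all proper initial segments of $e$ are in $d_p$. Let $q_\sigma$ be the glb of $\langle\pi_p(s)\mid s\subsetneq e\rangle$.

(2) $h(q_\sigma)=h(p)$. Also $p$ forces $h(\dot r)=h(p)$ and decides $\Phi(\dot r)$.

(3) $q_\sigma$ bans $N(p)-\Phi(q_\sigma)$.

Put $h(\sigma)=h(p)$. If $\sigma'\le\sigma$, then $e_{\sigma'}\supseteq e_\sigma$ and hence $q_{\sigma'}\le q_\sigma$.

*Every condition has extensions in $\mathbb S$ of arbitrarily large height.* Take a generic containing the given condition. Inside this generic, choose a descending sequence $(p_n,\check r_n)$ below that condition. Let $e_n$ be the shortest initial segment of the value of $\dot b$ outside $d_{p_n}$. We arrange that:

- $e_n\in d_{p_{n+1}}$, and $(p_{n+1},\check r_{n+1})\Vdash e_n\subseteq\dot b$;
- $p_n$ decides $h(r_n)$ and $\Phi(r_n)$, and $h(p_{n-1})<h(r_n)<h(p_n)$.

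This sequence belongs to $M$. Both $\langle p_n\rangle$ and $\langle r_n\rangle$ have lower bounds in their generics, so neither is caught. Let $p$ be the glb of the $p_n$, and let $\dot r\in X$ name the glb of the $r_n$. By (ii), $\pi_p(e_n)$ has height at least $h(p_n)$ and bans $N(p_n)-\Phi(\pi_p(e_n))$. So $(p,\dot r)$ satisfies (1)–(3), with $e=\bigcup_ne_n$.

*The map $\sigma\mapsto q_\sigma$ is a projection.* Let $q\le q_\sigma$. By (3) and Lemma 5, there is $p'\le p$ with $\pi_{p'}(e_\sigma)\le q$. Any $\sigma'\le(p',\dot r)$ in $\mathbb S$ then has $q_{\sigma'}\le q$.

The $q_\sigma$ for $\sigma\in\mathbb S\cap(G*H)$ generate $K$. It follows that $K$ is generic, and that $M[G][H]$ is a generic extension of $M[K]$ by
$$\mathbb S/K=\{\sigma\in\mathbb S\mid q_\sigma\in K\}.$$

We make $\mathbb S/K$ into a system by discarding the marks that $K$ has already used. For each mark $(\ell,u)\notin\Phi_K$, introduce a new label $\ell_u$ with the key of $\ell$ and with second coordinate $|u|-1$. Let $\Phi(\sigma)$ consist of:

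- the marks $(\ell_u,s)$ with $u\subseteq s$ and $(\ell,s)\in\Phi(p)$;
- a copy of $\Phi(\dot r)$, on separate labels.

Then (S1) holds, and the trace trees are as claimed.

For (S3), let $\sigma\in\mathbb S/K$ and let $Z$ be small and disjoint from $\Phi(\sigma)$. Let $Z_0$ be the set of marks $(\ell,s)$ occurring in $\mathbb Q$ such that $(\ell_u,s)\in Z$ for some $u\subseteq s$. Then $Z_0\in M$, and $Z_0$ is disjoint from $\Phi(p)$. It is also disjoint from $\Phi_K$, since $\Phi_K$ is closed. So some $q_0\le q_\sigma$ in $K$ bans $Z_0$.

Obtain $p^*$ from $p$ by adding $Z_0$ to its second component. Given any $q\le q_0$, Lemma 5 yields $p'\le p^*$ with $\pi_{p'}(e_\sigma)\le q$. Strengthen $\dot r$ so as to ban the $\dot{\mathbb H}$-part of $Z$, and extend to some $\sigma'\in\mathbb S$ of large height. Then $q_{\sigma'}\le q$. So the $q_{\sigma'}$ obtained in this way are dense below $q_0$, and one of them lies in $K$. The corresponding $\sigma'$ bans $Z$.

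For (S2), let $\sigma_\xi=(p_\xi,\dot r_\xi)$ form a run in $\mathbb S/K$ of limit length, with heights cofinal in $\delta$. The run belongs to $M$. If it is caught, then so is $\langle p_\xi\rangle$ or $\langle\dot r_\xi\rangle$, and there is no lower bound.

Suppose it is not caught. Then neither is $\langle\dot r_\xi\rangle$. Assume for a contradiction that $\langle p_\xi\rangle$ is caught, by means of a $y$ threading at $\ell$. Every mark $(\ell,u)$ with $u\subseteq y$ lies in $\Phi_K$, since otherwise $y$ would thread $\bigcup_\xi\Phi(\sigma_\xi)$ at $\ell_u$. By (3),
$$\Phi(p_\xi)\cap\Phi_K\subseteq\Phi(q_{\sigma_\xi}).$$
So the run $\langle q_{\sigma_\xi}\rangle$, whose heights are also cofinal in $\delta$, is caught. This is impossible, as it has a lower bound in $K$.

We may therefore let $p$ be the glb of the $p_\xi$, and let $\dot r\in X$ name the glb of the $\dot r_\xi$. Then $\sigma=(p,\dot r)$ satisfies (1)–(3) with $e=\bigcup_\xi e_{\sigma_\xi}$. Moreover $q_\sigma$ is the glb of the $q_{\sigma_\xi}$, so it lies in $K$. Thus $\sigma$ is the glb required by (S2). $\dashv$

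We can now describe the hierarchy from which the ranks will come. Let $\langle c_\mu\mid\mu<\nu\rangle\in V$ be a sequence of distinct keys, where $\nu<\kappa^+$.

**Definition.** (By recursion on $\nu$.) A system extension $M[G]$ of a state $M$ is *$\nu$-good* if, for every $\mu<\nu$, each of its trace trees with key $c_\mu$ is $\mu$-safe in $M[G]$. A tree $U\in M$ is *$\nu$-safe in $M$* if it has no branch in any $\nu$-good extension of $M$. A system is *$\nu$-good* if all of its generic extensions are.

The recursion is legitimate because systems and trees have size at most $\kappa$. Indeed $\nu$-safety is expressed over $H_{\kappa^+}$, with a predicate for the ground model, by a formula of $L_{\infty\omega}$. This formula is built from the forcing relations of the earlier ones.

We note some immediate properties.

- If $\mu\le\nu$, then $\nu$-good implies $\mu$-good, and $\mu$-safe implies $\nu$-safe.
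- A $\nu$-safe tree has no branch, and its subtrees are $\nu$-safe.
- If $U$ is not $\nu$-safe, then some $\nu$-good rooted system forces that $U$ has a branch. (Restrict to a suitable condition.)

**Lemma 9.** *(a) Suppose $\alpha\le\beta<\kappa^+$, and each step from $V[G_\alpha]$ to $V[G_\beta]$ is a $\nu$-good extension. Then $V[G_\beta]$ is a $\nu$-good extension of $V[G_\alpha]$.*

*(b) A tree that is $\nu$-safe in a state remains $\nu$-safe in every $\nu$-good extension of that state.*

*Proof.* By induction on $\nu$. For (a), use the system of Lemma 3. Let $\mu<\nu$, and let $P$ be a trace tree with key $c_\mu$ of the step $G(i)$. Then $P$ is $\mu$-safe in $V[G_{i+1}]$. By (a) and (b) for $\mu$, it is $\mu$-safe in $V[G_\beta]$. Part (b) follows by applying (a) to two consecutive steps. $\dashv$

**Lemma 10.** *If $\mathbb Q$ is $\nu$-good, then so is $\mathbb Q^T$. If in addition $T$ is $\nu$-safe, then $\mathbb Q^T$ is $\nu'$-good for every $\nu'\ge\nu$ and every extension of the sequence of keys to length $\nu'$.*

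*Proof.* We show by induction on $\mu\le\nu$ that $\mathbb Q^T$ is $\mu$-good. Zero and limit stages are trivial. Suppose that it is $\mu$-good and that $\mu<\nu$. Let $G$ be generic, and let $\ell$ have key $c_\mu$. We must show that $P^G_\ell$ is $\mu$-safe in $M[G]$.

Suppose that $P^G_\ell$ has a branch $y$ in a $\mu$-good extension $M[G][H]$. By Lemma 6, this model contains a branch $b$ of $T$ such that $y$ is a branch of $P^K_\ell$, where $K$ is as in Lemma 8.

For $\mu'<\mu$, the trace trees of $H$ with key $c_{\mu'}$ are $\mu'$-safe in $M[G][H]$. So are those of $G$, by the induction hypothesis and Lemma 9(b). Hence by Lemma 8, $M[G][H]$ is a $\mu$-good extension of $M[K]$. But $P^K_\ell$ is $\mu$-safe in $M[K]$, because $\mathbb Q$ is $\nu$-good. This is a contradiction.

Now suppose that $T$ is $\nu$-safe. By the first part and Lemma 9(b), it remains so in $M[G]$. By Lemma 6, a branch of any trace tree of $G$ yields a branch of $T$. So every trace tree of $G$ is $\nu$-safe in $M[G]$, whatever its key. It is therefore $\mu$-safe for every $\mu\ge\nu$. $\dashv$

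**Theorem 11.** *There is an iteration $\mathbb P_{\kappa^+}$ which forces that there is a ranking.*

*Proof.* We define the iteration and the keys $c_\alpha$ together, in $V$. Write $V_\alpha$ for $V[G_\alpha]$. By Corollary 2.1 and $2^\kappa=\kappa^+$, the usual bookkeeping provides trees $U_\alpha\in V_\alpha$ such that each tree on a subset of $\kappa$ in the final model equals $U_\alpha$ for cofinally many $\alpha$.

At stage $\alpha$ the keys $c_\mu$, $\mu<\alpha$, have been chosen. If $U_\alpha$ is not $\alpha$-safe in $V_\alpha$, let $\mathbb Q_\alpha$ be an $\alpha$-good rooted system forcing that it has a branch. Otherwise let $\mathbb Q_\alpha$ be Cohen forcing. At most $\kappa$ keys can be forced to occur in the $\dot{\mathbb Q}_i$ for $i\le\alpha$. Choose $c_\alpha$ different from these and from the earlier $c_\mu$.

Each $\mathbb Q_\alpha$ is then $\nu$-good for *every* $\nu<\kappa^+$, since the keys $c_\mu$ with $\mu\ge\alpha$ do not occur in it. So by Lemma 9, a tree that is $\nu$-safe in some $V_\beta$ is $\nu$-safe in all later ones. In particular it has no branch in the final model.

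Conversely, let $T\in\mathcal T_\kappa$ in the final model. We may assume that $T=U_\beta$ for some $\beta$, and then the construction shows that $T$ is $\beta$-safe in $V_\beta$. So we can define
$$\rho(T)=\text{the least }\nu\text{ such that }T\text{ is }\nu\text{-safe in some }V_\beta .$$

Suppose $\nu=\rho(T)<\rho(U)$, where $T$ and $U$ are trees on subsets of $\kappa$. Let $E$ be the tree of pairs $(\gamma,g)$, where $\gamma<\kappa$ and $g:T\cap\gamma\to U$ is strictly order-preserving, ordered by extension. In any of our models containing $T$ and $U$, the tree $E$ has a branch iff $T\le U$. Choose $\beta\ge\nu$ such that, in $V_\beta$, the tree $T$ is $\nu$-safe and $U_\beta$ is a copy of $E$. Work in $V_\beta$.

Let $S$ be the tree of strings that enumerate, in increasing order, a downward closed chain of $T$. Then $T\le S$. A branch of $S$ gives a branch of $T$, so $S$ is $\nu$-safe.

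Since $U$ is not $\nu$-safe, some $\nu$-good $\mathbb Q$ forces that a name $\dot u$ enumerates a branch of $U$ in increasing order. Form $\mathbb Q^S$, taking $D_s$ to be the set of conditions that decide $\dot u(|s|)$. In its generic extension, send each $s\in S$ to the value that $\pi_G(s)$ decides for $\dot u(|s|)$. This map witnesses $S\le U$, so $E$ acquires a branch.

By Lemma 10, $\mathbb Q^S$ is $\beta$-good. Thus $E$ is not $\beta$-safe, and $\mathbb Q_\beta$ adds a branch to it. Hence $T\le U$.

It remains to see that $\rho$ is unbounded. Fix $\nu$. By Lemma 4, a branch of $W_{c_\nu}$ in the final model would be a branch of a trace tree with key $c_\nu$ of some step $G(i)$. Such a tree is $\nu$-safe in $V_{i+1}$, so it has no branch. Thus $W_{c_\nu}\in\mathcal T_\kappa$. On the other hand, $W_{c_\nu}$ is a $\nu$-good system in every $V_\beta$, as its only key is $c_\nu$. It adds a branch to itself, so $\rho(W_{c_\nu})>\nu$. $\dashv$

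Theorem A now follows from Theorem 11, Corollary 2.1 and Lemma 1.

## Section B. Games, and a Model without Large Bottlenecks

Trees entered model theory as clocks for Ehrenfeucht–Fraïssé games. Let $\mathfrak A$ and $\mathfrak B$ be relational structures of size at most $\kappa$, and let $T\in\mathcal T_\kappa$. In each round of $EF_T(\mathfrak A,\mathfrak B)$, player I picks a node of $T$ above all the earlier ones, together with an element of either structure. Player II answers with an element of the other structure. She loses as soon as the pairs played fail to form a partial isomorphism, and she wins if I runs out of nodes first.

For countable structures and well-founded clocks, a single ordinal separates the clocks that favour I from those that favour II. The ranking gives an analogue at $\kappa$.

**Theorem 12.** *In the model of Theorem 11, let $\mathfrak A,\mathfrak B$ be non-isomorphic structures of size at most $\kappa$. There is $\nu<\kappa^+$ such that II has a winning strategy in $EF_T(\mathfrak A,\mathfrak B)$ when $\rho(T)<\nu$, and I has one when $\rho(T)>\nu$. Moreover, for each bottleneck $B$ given by Lemma 1, the game $EF_B$ is determined for all pairs of structures of size at most $\kappa$.*

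*Proof.* List the elements of the two structures as $\langle x_\gamma\mid\gamma<\kappa\rangle$, allowing repetitions. Let $U$ be the tree of sequences $\langle z_\gamma\mid\gamma<\eta\rangle$, $\eta<\kappa$, such that answering each $x_\gamma$ with $z_\gamma$ gives a partial isomorphism. Then $U\in\mathcal T_\kappa$. Let $\nu=\rho(U)$.

Suppose $g$ witnesses $U\le T$. In round $\gamma$, player I plays $x_\gamma$ and the node $g(z)$, where $z$ is the sequence of II's previous answers. He can do this for as long as II has not lost. Since $U$ has no branch, he wins.

Suppose $\rho(T)<\nu$. View a partial play of I as a sequence $w$ of pairs $(t,\gamma)$, where $\gamma$ stands for $x_\gamma$. Let $T'$ consist of the pairs $(w,\zeta)$ such that $w$ has a last entry $(t,\gamma)$ and $\zeta\le\gamma+1$. Order these by proper extension of $w$, and for equal $w$ by $\zeta$.

In any system extension, a branch of $T'$ gives a branch of $T$. So $\rho(T')\le\rho(T)$, and some $g$ witnesses $T'\le U$. The sequence $g(w,\gamma+1)$ has length greater than $\gamma$, and II answers with its $\gamma$-th entry. These sequences increase along any play, so II wins.

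Finally, let $B$ and $\lambda$ be as in Lemma 1. If the structures are isomorphic, II wins $EF_B$. Otherwise, if $\nu<\lambda$ then $U\le B$, and I wins. If $\nu\ge\lambda$, then I's first move confines him to some $T_i$ of rank less than $\nu$, and II wins. $\dashv$

For completeness we show that $(*)$ can also fail. This is a form of the Todorčević–Väänänen result, proved by the argument that Mekler–Shelah [93] use against canary trees.

**Theorem 13.** *After adding $\kappa^+$ Cohen subsets of $\kappa$, there is a tree in $\mathcal T_\kappa$ with no bottleneck above it. Hence $(*)$ is independent of ZFC + GCH.*

*Proof.* View the extension as adding $\mathbb C$-generics $A^\alpha$, $\alpha<\kappa^+$. Let $N_\alpha$ be the model generated by all of them except $A^\alpha$. Fix a key $c$, and let $W^\alpha$ be $W_c$ as computed from $A^\alpha$. Lemmas 2 and 4 apply over $N_\alpha$. In particular $W^\alpha\in\mathcal T_\kappa$, by Lemma 4 for the iteration of length $0$.

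We claim that $W^\alpha\not\le B$ whenever $B\in N_\alpha$ has no branch. Otherwise some condition in $\mathbb C*W_c$ forces over $N_\alpha$ that $B$ has a branch. By Lemma 2, we can build in $N_\alpha$ a descending $\kappa$-sequence of flat conditions that decides all of this branch. This is a contradiction.

Now let $W^0\le B\in\mathcal T_\kappa$, with $B$ a tree on a subset of $\kappa$. Choose $\alpha\ne0$ with $B\in N_\alpha$. Then $W^\alpha\not\le B$. Also $W^0\not\le W^\alpha$, since $W^\alpha\in N_0$, and so $B\not\le W^\alpha$. Thus $B$ is not a bottleneck.

Both this forcing and that of Theorem 11 preserve GCH. $\dashv$

**Remarks.** (a) The ranking cannot be improved to a linear order. If $S\subseteq\omega_1$ is bistationary, the trees of closed bounded subsets of $S$ and of its complement are incomparable. Under CH, our theorem confines all such failures of comparability to single ranks.

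(b) Kurepa's theorem, that the tree of downward closed chains of $T$ is never $\le T$, plays the part that Tarski's theorem plays in Friedman [94]. This tree has the same rank as $T$. So a tree that bounds all trees of rank at most $\nu$ must have larger rank, and no single notion of safety could have served.

(c) The hypothesis $2^\kappa=\kappa^+$ can be arranged beforehand by adding a Cohen subset of $\kappa^+$. The restriction to trees of size at most $\kappa$ is used throughout, and we claim nothing about comparability with larger trees.
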